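\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,etoolbox,hyperref}
\AtEndEnvironment{proof}{\phantom{}\qed}
\newtheorem{numclaim}{Claim}
\newenvironment{subproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\blacksquare$\par\smallskip}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Ca}{\mathsf{cap}}
\newcommand{\Dem}{\mathsf{dem}}
\newcommand{\Dis}{\mathsf{cost}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\CF}{\textsc{Connected Flow}}
\newcommand{\DTSP}{\textsc{Directed TSP}}
\newcommand{\eps}{\varepsilon}

\title{Single-Exponential and Subexponential Algorithms for Connected Flow and Many Visits TSP}
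\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Connected Flow Parameterized by Vertex Cover}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\CF{} asks for a cheapest integral circulation that respects edge capacities, visits given vertices a prescribed number of times, and has connected support. It contains \textsc{Many Visits TSP}. Mannens et al.~[WG'21] solved it in time $\Os(k^{\Oh(k)})$ on graphs with a vertex cover of size $k$, and asked for a single-exponential algorithm and for a polynomial kernel. We answer both questions and go below single-exponential time. We give:
\begin{enumerate}
\item a deterministic $\Os(2^{\Oh(k)})$ time algorithm for arbitrary demands, capacities and costs,
\item for every $\eps>0$, an $\Os(2^{\eps k})$ time reduction to directed TSP on $\Oh_\eps(k)$ cities,
\item using the recently announced subexponential algorithms for \#3-SAT, a randomized $\Os(2^{o(k)}W)$ time algorithm, where $W$ is the largest cost,
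\item a kernel with $\Oh(k^5)$ vertices and edges.
\end{enumerate}
The main tool is a proximity theorem: one of $2^{\eps k}$ explicit minimum cost flow problems has its optimum within $\ell_1$-distance $\Oh_\eps(k)$ of an optimal connected flow.
\end{abstract}

\section{Introduction}

An instance of \CF{} is a directed graph with a cost and a capacity on each edge, in which some vertices have a demand. A solution is a closed walk, described by its edge multiplicities, that stays within the capacities and visits each demand vertex exactly as often as required. Without the connectivity condition this is a minimum cost flow problem. If every vertex has a demand and there are no capacities, it is \textsc{Many Visits TSP} (\textsc{MVTSP}).

For \textsc{MVTSP} on $n$ vertices, Cosmadakis and Papadimitriou~\cite{CP} obtained running time $\Os(n^{\Oh(n)})$ and Berger et al.~\cite{BKMV} obtained $\Os(5^n)$. Kowalik et al.~\cite{KLNSW} lowered this to $\Os(4^n)$, and also gave a randomized $\Os(2^nW)$ time algorithm for costs at most $W$.

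Mannens, Nederlof, Swennenhuis and Szil\'agyi~\cite{MNSS} introduced \CF{} and parameterized it by the size $k$ of a vertex cover. They gave an $\Os(k^{\Oh(k)})$ time algorithm, and a kernel with $\Oh(k^5)$ vertices for the special case \textsc{MVTSP}. They asked whether \CF{} can be solved in time $\Os(2^{\Oh(k)})$ and whether it has a polynomial kernel. Later work gave kernels for undirected TSP~\cite{BS,BCKSSV} and an algorithm for directed waypoint routing parameterized by vertex integrity~\cite{BFFRS}. To our knowledge, both questions remained open.

Single-exponential time is no longer the natural limit. Preprints of OpenAI~\cite{OpenAI} and Anthropic~\cite{Claude} announce subexponential algorithms for deciding and counting 3-SAT. Building on them, Koana, Kumabe and Nederlof~\cite{KKN} and Ajaykrishnan et al.~\cite{ALSX} solve directed Hamiltonicity in time $2^{o(n)}$. Their algorithms sparsify around a solution with $n$ edges. This does not directly cover \CF{}, where the number of edges in a solution is not bounded in terms of $k$, and where the known proximity bound~\cite{MNSS} still leaves $\Theta(k^2)$ units of flow undetermined.

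\paragraph*{Our Contributions.}
Throughout, $k$ is the vertex cover number, $W\ge1$ is an upper bound on the costs, and all numbers are given in binary. We first answer the algorithmic question of~\cite{MNSS}.

\begin{theorem}\label{thm:single}
\CF{} can be solved deterministically in time $\Os(2^{\Oh(k)})$.
\end{theorem}

The proof gives more. As far as subexponential time is concerned, demands, capacities and the vertices outside the cover add no difficulty to TSP.

\begin{theorem}\label{thm:tsp}
For every $\eps>0$, \CF{} can be solved deterministically in time $\Os(2^{\eps k})$ with an oracle for \DTSP{} on $\Oh_\eps(k)$ cities and costs at most $W$. Hence \CF{} has $\Os(2^{\eps k})$ time algorithms for all $\eps>0$ if and only if \DTSP{} has $\Os(2^{\eps n})$ time algorithms for all $\eps>0$.
\end{theorem}

The next result uses two theorems from the preprints mentioned above, which we state in Section~\ref{sec:subexp}. None of our other results depends on them.

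\begin{theorem}\label{thm:subexp}
Assume Theorems~\ref{thm:count} and~\ref{thm:ham}. There is a function $\Theta_k=2^{\Oh(k/(\log k)^{1/41})}$ such that for \CF{}:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item an optimal solution can be found with probability at least $2/3$ in time $\Os(\Theta_k W)$,
\item for $0<\eta\le1$, a $(1+\eta)$-approximate solution can be found with probability at least $2/3$ in time $\Os(\Theta_k/\eta)$,
\item feasibility can be decided deterministically in time $\Os(\Theta_k)$.
\end{enumerate}
\end{theorem}

For \textsc{MVTSP}, this improves the $\Os(2^nW)$ bound of~\cite{KLNSW} to $\Os(2^{o(n)}W)$. We do not obtain an exact subexponential algorithm for unrestricted costs. By Theorem~\ref{thm:tsp}, that would require one for \DTSP{} with unrestricted costs, and we know of none. Finally, we answer the second question of~\cite{MNSS}.

\begin{theorem}\label{thm:kernel}
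The decision version of \CF{} has a kernel with $\Oh(k^5)$ vertices and edges, and of total size polynomial in $k$.
\end{theorem}

As in~\cite{KLNSW,MNSS}, we compare an optimal solution with a flow relaxation. The difference is that we use many relaxations, each of which prescribes a small violation of flow conservation. We show that deleting $4k$ units from an optimal solution makes it optimal for its own violation, and that this violation can be moved to $\eps k$ vertices while changing only $\Oh(k/\eps)$ units. The first step adapts Lov\'asz's proof of the colourful Helly theorem (see~\cite{Barany}). The second uses double counting as in the sampling lemma of~\cite{Clarkson,GW}. We then narrow down the remaining changes with representative sets~\cite{BCKN,FLPS} and the container argument of~\cite{KKN,ALSX}.

\paragraph*{Notation and Formal Problem Definitions.}
The notation $\Os(\cdot)$ suppresses polynomials in the input length, and $0\in\N$. A vertex with a loop lies in every vertex cover. For $g:E\to\Z$, we write $g^\In(v)$ and $g^\Out(v)$ for the sums of $g$ over the edges entering and leaving $v$, and $\Dis(g)=\sum_e\Dis(e)g(e)$. The graph $G_g$ consists of the edges with $g(e)>0$ and their ends. We call $g$ \emph{valid at $v$} if $g^\In(v)=g^\Out(v)$ and, when $v\in D$, this value is $\Dem(v)$. A \emph{flow} is a function $g:E\to\N$ with $g\le\Ca$ that is valid at every vertex.

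\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
\CF\\
\textbf{Input:} A digraph $G=(V,E)$, $D\subseteq V$, $\Dem:D\to\N$, $\Dis:E\to\N$, $\Ca:E\to\N\cup\{\infty\}$.\\
\textbf{Task:} Among the flows $g$ with $G_g$ connected, find one of minimum cost.
\end{minipage}}\medskip

The decision version asks whether the minimum is at most a given budget. \DTSP{} asks for a cheapest Hamiltonian cycle in a digraph with costs in $\N$.

\paragraph*{Organization.}
Section~\ref{sec:prox} proves the proximity theorem. Section~\ref{sec:vc} derives Theorems~\ref{thm:single}--\ref{thm:kernel} from it, and Section~\ref{sec:conc} lists open questions. Appendix~\ref{app:count} contains a routine lemma on weighted counting.

\section{Locating an optimal solution with flow relaxations}\label{sec:prox}

\subsection{Preprocessing and the relaxations}

Let $\Delta$ be the sum of the demands. We assume $\Delta\ge1$, since otherwise the zero flow is optimal. We compute a vertex cover $X$ of at most twice the minimum size and from now on write $k=|X|$, which affects only constants. By adding isolated vertices to $X$, we may assume that $k$ exceeds any fixed constant. We subdivide each edge with both ends in $X$ by a vertex outside $D$. Both halves inherit the capacity, and one inherits the cost. Now every edge joins $X$ and $B=V\setminus X$.

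Cut an Euler tour of a solution into $\Delta$ walks at its visits to $D$. If one of these walks repeats an edge, a closed subwalk avoiding $D$ can be removed. Hence we may replace $\Ca(e)$ by $\min\{\Ca(e),\Delta\}$. To break ties, number the edges $e_1,\dots,e_m$ and define the \emph{weight}
\[
w(e_i)=2^{m+1}\Delta\cdot\Dis(e_i)+2^i .
\]
Since $\sum_i2^ig(e_i)<2^{m+1}\Delta$ for every flow $g$, a connected flow of minimum weight also has minimum cost. We fix such a flow $f$. Our algorithms only return genuine solutions, so infeasible instances need no separate analysis.

Let $X'\subseteq X$ be the set of cover vertices that $f$ visits. An Euler tour of $f$ starting in $X'$ is a sequence of \emph{hops} $(x,b),(b,x')$ with $b\in B$. For each vertex of $X'$ other than the start, take the hop that first reaches it. We call these $|X'|-1$ hops the \emph{tree hops}. Viewed as pairs $\{x,x'\}$, they form a spanning tree on $X'$, and at most $f(e)$ of them use any edge $e$.

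We use the usual split network. Each vertex $v$ has two \emph{nodes} $v^\In$ and $v^\Out$. Each edge $e=(v,v')$ becomes an arc from $v^\Out$ to $v'^{\,\In}$ with weight $w(e)$ and bounds $[0,\Ca(e)]$. There is also an arc from $v^\In$ to $v^\Out$ of weight $0$. Its bounds are $[\Dem(v),\Dem(v)]$ if $v\in D$, and $[0,\sum_e\Ca(e)]$ otherwise. Let $P$ be the set of the $2k$ nodes of $X$, which we call \emph{ports}. Every edge of $G$ is incident to exactly one port.

A \emph{pseudoflow} $g$ assigns to each arc an integer within its bounds. Its \emph{excess} $\ex_g(\nu)$ at a node $\nu$ is the inflow minus the outflow. Flows correspond to pseudoflows of excess zero. A pseudoflow is \emph{extreme} if it has minimum weight among the pseudoflows with the same excess vector. We need three standard facts~\cite{AMO}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,topsep=2pt]
\item For pseudoflows $g,g'$, the difference $g'-g$ is a sum of simple cycles and simple paths in the residual graph of $g$. These traverse an arc forwards only where $g'>g$, and backwards only where $g'<g$. Each node $\nu$ is an end of exactly $|\ex_{g'}(\nu)-\ex_g(\nu)|$ of the paths.
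\item A pseudoflow is extreme if and only if there is an integer potential $\pi$ under which each of its residual arcs $(\nu,\nu')$ has nonnegative \emph{reduced weight} $w_\pi(\nu,\nu')=w(\nu,\nu')+\pi(\nu)-\pi(\nu')$.
\item An extreme pseudoflow with a given excess vector can be found in polynomial time, if one exists.
\end{enumerate}
By the choice of $w$, every cycle in (F1) has nonzero weight. So no cycle occurs if $g$ and $g'$ are both extreme, as it would improve one of them. In particular, \emph{an extreme pseudoflow is determined by its excess vector}.

\subsection{An optimal solution is almost extreme}

The algorithm of~\cite{MNSS} guesses $X'$, at the price of a factor $2^k$. We cannot afford this guess, either for subexponential time or in a kernel. The next lemma therefore concerns the whole network, including the vertices that $f$ avoids.

\begin{lemma}\label{lem:almost}
There is a set $F$ of at most $4k$ edges such that $f-\mathbf 1_F$ is an extreme pseudoflow. In particular, its excess vector has $\ell_1$-norm at most $8k$.
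\end{lemma}

\begin{proof}
Let $T$ be the set of edges $e$ that lie on a tree hop and have $f(e)=1$. Then $|T|\le2k$. Let $B_1$ be the set of vertices of $B\cap D$ with demand $1$. Each of them is incident to exactly two edges of $G_f$, and $f=1$ on both. A \emph{selection} $J$ contains one of these two edges for every $b\in B_1$. Let $R_J$ be the residual graph of $f$ without the backward arcs of the edges in $T\cup J$.

\begin{numclaim}
For every selection $J$, the graph $R_J$ has no cycle of negative weight.
\end{numclaim}
\begin{subproof}
Suppose that pushing one unit along a simple cycle of $R_J$ gives a flow $g$ with $w(g)<w(f)$. All edges of tree hops remain in $G_g$, so the vertices of $X'$ remain connected to each other. Each $b\in B_1$ stays adjacent to $X'$ through its edge in $J$. Each $b\in B\cap D$ with demand at least $2$ keeps an incoming edge from $X'$, because the cycle leaves $b^\In$ at most once. The vertices of $X$ with positive demand lie in $X'$. Hence one component of $G_g$ contains all vertices with positive demand. The restriction of $g$ to it is a connected flow lighter than $f$, a contradiction.
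\end{subproof}

Add a source with an arc of weight $0$ to every node, and let $d_J(\nu)$ be the distance from it to $\nu$ in $R_J$. Under the potential $d_J$, all arcs of $R_J$ have nonnegative reduced weight. Choose $J$ to minimize $\sum_{\nu\in P}d_J(\nu)$. Take a shortest path tree, and let $\Lambda$ be the union of its paths from the source to the ports.

Let $B_2$ consist of the vertices of $B_1$ that have a node on $\Lambda$. In the residual graph, the nodes of a vertex in $B_1$ are adjacent only to ports. Such a node on $\Lambda$ is therefore the parent of a port, which gives $|B_2|\le2k$.

For $b\in B_1\setminus B_2$, let $J_b$ arise from $J$ by switching the choice at $b$. The tree $\Lambda$ is still present for $J_b$, so $d_{J_b}\le d_J$ on $P$. By the choice of $J$, we have $d_{J_b}=d_J$ on $P$. Let $\nu_b\in\{b^\In,b^\Out\}$ be the node incident to the edge of $J$ at $b$. Define $\pi(\nu_b)=d_{J_b}(\nu_b)$ for $b\in B_1\setminus B_2$, and $\pi=d_J$ on all other nodes.

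Every residual arc at $\nu_b$ joins it to a port, and belongs to $R_{J_b}$ unless it is the backward arc of an edge in $T$. Let $F_0$ consist of $T$ and the edges of $J$ at $B_2$. It follows that all residual arcs of $f$ have nonnegative reduced weight under $\pi$, except possibly the backward arcs of $F_0$. Moreover $|F_0|\le4k$, and $f=1$ on $F_0$. Put $F=\{e\in F_0:w_\pi(e)>0\}$. The pseudoflow $f-\mathbf 1_F$ vanishes on $F$, so all its residual arcs have nonnegative reduced weight. By (F2) it is extreme.
\end{proof}

\subsection{Moving the excess to few nodes}

The excess in Lemma~\ref{lem:almost} may sit anywhere in the network. We now move it to a small random set of ports and show that it does not have to travel far.

\begin{lemma}\label{lem:sample}
Let $u$ be an extreme pseudoflow with $\|\ex_u\|_1\le\rho$, and let $0\le t<2k$ be an integer. There is an extreme pseudoflow $c$ whose excess is supported on at most $t$ ports, such that
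\[
\|\ex_c\|_1\le\rho\qquad\text{and}\qquad\sum_{e\in E}|c(e)-u(e)|\le2\rho\,\frac{2k+1}{t+1}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be a potential for $u$ as in (F2). For a pseudoflow $g$, write $z=g-u$. Then $w_\pi(a)z(a)=|w_\pi(a)|\,|z(a)|$ on every arc $a$. Define
\[
\Phi(g)=\sum_a|w_\pi(a)|\,|z(a)|+\sum_a\bigl(\tau_a\max\{z(a),0\}+\tau'_a\max\{-z(a),0\}\bigr).
\]
Here the $\tau_a,\tau'_a$ are positive reals that, together with $1$, are linearly independent over $\mathbb Q$. We take them so small that the second sum is below $1$ for all pseudoflows. The function $\Phi$ is separable, convex, and injective on pseudoflows. It strictly decreases when coordinates of $g$ move towards $u$.

For $S\subseteq P$, let $g_S$ minimize $\Phi$ among the pseudoflows whose excess is supported on $S$. The flow $f$ is one such pseudoflow. The first sum in $\Phi$ is the integer $w_\pi(g)-w_\pi(u)$, so $g_S$ also minimizes $w_\pi$. On pseudoflows with a fixed excess vector, $w_\pi$ and $w$ differ by a constant. Hence $g_S$ is extreme. Let $\load_S(\nu)$ be the sum of $|g_S(a)-u(a)|$ over the arcs $a$ incident to $\nu$.

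\begin{numclaim}\label{cl:inside}
We have $\sum_{\nu\in S}\load_S(\nu)\le\rho$ and $\|\ex_{g_S}\|_1\le\rho$.
\end{numclaim}
\begin{subproof}
Decompose $g_S-u$ by (F1). There is no cycle, and no path contains two nodes of $S$. Otherwise we could subtract the cycle, or the subpath between the two nodes, from $g_S$. This would keep the excess on $S$ and decrease $\Phi$.

So for each path, the number of its arcs incident to $S$ is at most the number of its ends outside $S$. A node $\nu\notin S$ is an end of exactly $|\ex_u(\nu)|$ paths. Thus
\[
\sum_{\nu\in S}\load_S(\nu)\le\sum_{\nu\notin S}|\ex_u(\nu)|\le\rho .
\]
The second statement follows by summing $|\ex_{g_S}(\nu)|\le|\ex_u(\nu)|+\load_S(\nu)$ over $\nu\in S$ and using the first of these two inequalities.
\end{subproof}

\begin{numclaim}\label{cl:outside}
Let $\nu\in P\setminus S$ and $S'=S\cup\{\nu\}$. Then $\load_S(\nu)\le\load_{S'}(\nu)+|\ex_{g_{S'}}(\nu)|$.
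\end{numclaim}
\begin{subproof}
Decompose $g_S-g_{S'}$ by (F1). All paths have both ends in $S'$. Suppose that some summand $C$ is a cycle, or a path with both ends in $S$. Then $g_S-C$ has its excess on $S$, and $g_{S'}+C$ has its excess on $S'$. Separable convexity gives
\[
\Phi(g_S-C)+\Phi(g_{S'}+C)\le\Phi(g_S)+\Phi(g_{S'}),
\]
contradicting the uniqueness of the two minimizers. Hence every summand is a simple path with $\nu$ as an end. There are $|\ex_{g_{S'}}(\nu)|$ of them, and each has exactly one arc at $\nu$. The triangle inequality finishes the proof.
\end{subproof}

Let $S$ and $S'$ be uniformly random subsets of $P$ of sizes $t$ and $t+1$. Using Claim~\ref{cl:outside}, counting the pairs $(S,\nu)$ by their union, and then using Claim~\ref{cl:inside}, we get
\[
\mathbb E\sum_{\nu\in P\setminus S}\load_S(\nu)\le\frac{2k-t}{t+1}\;\mathbb E\sum_{\nu\in S'}\bigl(\load_{S'}(\nu)+|\ex_{g_{S'}}(\nu)|\bigr)\le2\rho\,\frac{2k-t}{t+1}.
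\]
The nodes of $S$ contribute at most $\rho$ more. So some $S$ satisfies $\sum_{\nu\in P}\load_S(\nu)\le2\rho(2k+1)/(t+1)$. Every edge is incident to a port, so $c=g_S$ is as required.
\end{proof}

A \emph{centre} is a function $c:E\to\N$ with $c\le\Ca$ that is valid at every vertex of $B$. The two lemmas combine into our proximity theorem.

\begin{lemma}\label{lem:centres}
For every integer $2\le\lambda\le k$, we can list in time $\Os(2^{\Oh(k\log\lambda/\lambda)})$ a family of centres, one of which satisfies $\|f-c\|_1\le50\lambda k$.
\end{lemma}

\begin{proof}
Let $t=\lceil k/\lambda\rceil$. At most $\binom{2k}{t}2^t\binom{8k+t}{t}=2^{\Oh(k\log\lambda/\lambda)}$ integer vectors have $\ell_1$-norm at most $8k$ and are supported on at most $t$ ports. For each, compute the extreme pseudoflow with this excess, if there is one. Its restriction to $E$ is a centre.

Apply Lemma~\ref{lem:sample} to $u=f-\mathbf 1_F$ with $\rho=8k$. The resulting pseudoflow is determined by its excess, so it is on our list. Its distance to $f$ on $E$ is at most $16k\cdot3\lambda+4k\le50\lambda k$.
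\end{proof}

\section{Parameterization by vertex cover}\label{sec:vc}

A \emph{box} $[\ell,h]$ is the set of integer functions $g$ on $E$ with $\ell\le g\le h$, where $\ell,h$ are integral and $0\le\ell\le h\le\Ca$. Its \emph{width} is $\|h-\ell\|_1$, and an edge $e$ is \emph{free} if $\ell(e)<h(e)$. All four theorems come from trapping an optimal solution in a narrow box.

\subsection{Cutting the change into pieces}

Fix a centre $c$ and an integer $q$, and put $Q=q+k$. Give each edge $e$ a set of $\min\{c(e),Q\}$ \emph{old tokens}, which stand for units of $c$. Also give it $\min\{\Ca(e)-c(e),Q\}$ \emph{new tokens}, which stand for unused capacity. The \emph{end} of a token is the end of its edge in $X$.

\begin{definition}
A \emph{piece} $p$ at $b\in B$ consists of one to four tokens of edges incident to $b$. Some of its old tokens may be marked as \emph{deleted}, and up to two disjoint pairs of undeleted tokens may be marked as \emph{links}. Its \emph{change} $y_p(e)$ is the number of its new tokens on $e$ minus the number of its deleted tokens on $e$. We require that $c+y_p$ is valid at $b$.
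\end{definition}

For $q$ polynomial in $k$ there are polynomially many pieces. We view a link as an undirected edge between the ends of its two tokens. A set $M$ of pieces is \emph{independent} if no token is used twice and its links form a forest on $X$ (so loops and parallel links are excluded). Let $y_M=\sum_{p\in M}y_p$. The \emph{signature} $\sigma(M)$ lists the number of links of $M$ and the values $y_M^\In(x)$ and $y_M^\Out(x)$ for all $x\in X$.

\begin{lemma}\label{lem:pieces}
Suppose that $\|f-c\|_1\le q$.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item There is an independent set $M_0$ of at most $Q$ pieces with $c+y_{M_0}=f$ whose links are the tree hops. Exactly $|f(e)-c(e)|$ of its tokens on each edge $e$ are new or deleted, and all its other tokens lie in links.
\item If $M$ is independent and $\sigma(M)=\sigma(M_0)$, then $c+y_M$ is a connected flow.
\end{enumerate}
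\end{lemma}

\begin{proof}
(a) On each edge $e$, insert $f(e)-c(e)$ new tokens or delete $c(e)-f(e)$ old tokens, according to the sign of the difference. At least $\min\{f(e),k\}$ tokens of $e$ are then inserted, or old and undeleted. So we can assign two such tokens to each tree hop, using no token twice. It remains to group the tokens at each $b\in B$ into pieces.

If $b\in D$, then on the incoming edges of $b$ there are equally many inserted and deleted tokens. Pair them up, and do the same for the outgoing edges. The two tokens of a tree hop form a piece together with their partners, if they have any. Each remaining pair is a piece by itself.

If $b\notin D$, consider the tree hops through $b$ and the inserted or deleted tokens at $b$ that lie in no tree hop. Each of these objects changes the inflow minus the outflow of $b$ by $-1$, $0$ or $1$, and the changes sum to zero. Objects with change $0$ form pieces by themselves. The others form pieces in pairs with opposite changes.

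Every piece contains a tree hop, an inserted token or a deleted token, so $|M_0|\le q+k$.

(b) Let $g=c+y_M$. Since no token is used twice, $0\le g\le\Ca$, and $g(e)>0$ whenever $M$ has an undeleted token on $e$. Each piece preserves validity on $B$. By the signature, $g$ and $f$ have the same inflow and outflow at every $x\in X$. So $g$ is a flow, and the cover vertices it visits are exactly $X'$.

Each link joins two vertices of $X'$ that have a common neighbour in $G_g$. The links form a forest with $|X'|-1$ edges, hence a spanning tree on $X'$. All other vertices of $G_g$ are adjacent to $X'$, so $G_g$ is connected.
\end{proof}

\subsection{Single-exponential algorithm}

\begin{lemma}\label{lem:boxes}
For every integer $2\le\lambda\le k$, we can list in time $\Os(2^{\Oh(k\log\lambda/\lambda)})$ a family of boxes of width $\Oh(\lambda^{19}k)$, one of which contains an optimal solution.
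\end{lemma}

\begin{proof}
We process every centre $c$ from Lemma~\ref{lem:centres} with $q=50\lambda k$. For the analysis, suppose that $\|f-c\|_1\le q$. Put
\[
t=\lceil k/\lambda\rceil\qquad\text{and}\qquad K=\lceil6Q/t\rceil^{10}=\Oh(\lambda^{20}).
\]
Number the pieces $p_1,\dots,p_n$ and let $\omega(p_i)=2^{n+1}\Dis(y_{p_i})+2^i$. Extend $\omega$ additively to sets of pieces. Distinct sets get distinct values, and the order by $\omega$ refines the order by cost. Let $M$ minimize $\omega$ among the independent sets with the same size and signature as $M_0$. By Lemma~\ref{lem:pieces}, $c+y_M$ is an optimal solution.

\begin{numclaim}\label{cl:rep}
In time $\Os(K^{\Oh(t)})$ we can compute, for $j=0,\dots,t$, a family $\FF_j$ of fewer than $K^t$ sets of $j$ pieces that contains every $j$-element subset of $M$.
\end{numclaim}
\begin{subproof}
Take a prime field $\mathbb F$ of polynomial size, and assign distinct elements $\alpha\in\mathbb F$ to the tokens. In $\mathbb F^{4Q}\oplus\mathbb F^X$, represent a token by $(1,\alpha,\dots,\alpha^{4Q-1})$ in the first summand. Represent a link $\{x,x'\}$ by $\chi_x-\chi_{x'}$ in the second summand, where $\chi_x$ is the unit vector of $x$. For a list $A$ of pieces, let $v(A)$ be the exterior product of the vectors of all its tokens and links, which is defined up to sign. If $|A|\le Q$, then $v(A)\ne0$ exactly when $A$ is an independent set.

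Let $\FF_0=\{\emptyset\}$. To compute $\FF_j$, form all sets $A'\cup\{p\}$ with $A'\in\FF_{j-1}$ and $p\notin A'$, and group them by signature. Scan each group in order of increasing $\omega$. Keep a set $A$ if $v(A)$ is not in the span of the vectors of the sets already kept in its group.

Let $A\subseteq M$ have size $j$. By induction, $A$ is one of the candidates. Suppose it is discarded. Then $v(A)$ is a linear combination of vectors $v(A_i)$, where $|A_i|=j$, $\sigma(A_i)=\sigma(A)$ and $\omega(A_i)<\omega(A)$. Since $v(A)\wedge v(M\setminus A)\ne0$, some $i$ has $v(A_i)\wedge v(M\setminus A)\ne0$. Then $A_i\cup(M\setminus A)$ is an independent set with the size and signature of $M$, and with smaller $\omega$. This is a contradiction.

The signature of at most $t$ pieces consists of a number in $\{0,\dots,2t\}$ and a vector in $\Z^{2k}$ of $\ell_1$-norm at most $4t$. So the number of groups is at most
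\[
(2t+1)\,2^{4t}\binom{2k+4t}{4t}\le3^t(3\mathrm eQ/t)^{4t}.
\]
The vectors $v(A)$ have degree at most $6t$. They thus lie in a space of dimension at most $\sum_{i\le6t}\binom{6Q}{i}\le(\mathrm eQ/t)^{6t}$. The product of the two bounds is less than $K^t$, and Gaussian elimination gives the running time.
\end{subproof}

We now construct \emph{containers} as in~\cite{KKN,ALSX}. Let $\FF(Z)=\{A\in\FF_t:Z\subseteq A\}$. For each of the at most $(2K)^t$ sets $Z$ with $\FF(Z)\ne\emptyset$, form the container
\[
\Gamma(Z)=\bigl\{p:|\FF(Z\cup\{p\})|\ge|\FF(Z)|/K\bigr\}.
\]
It includes $Z$. It has at most $Kt$ elements, because $\sum_p|\FF(Z\cup\{p\})|=t\,|\FF(Z)|$. The members of $\FF_0,\dots,\FF_{t-1}$ are also declared containers.

Some container includes $M$. If $|M|<t$, this follows from Claim~\ref{cl:rep}. Otherwise start with $Z=\emptyset$, and while $M\not\subseteq\Gamma(Z)$, add to $Z$ a piece of $M\setminus\Gamma(Z)$. Each step divides $|\FF(Z)|$ by more than $K$, so after $t$ steps we would have $|\FF(Z)|<1$. But by Claim~\ref{cl:rep}, $\FF(Z)\ne\emptyset$ for every $Z\subseteq M$ with $|Z|\le t$. So the process stops earlier.

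For each container $\Gamma$ we output a box. Let $\ell(e)$ be $c(e)$ minus the number of old tokens of $e$ that occur in $\Gamma$. Let $h(e)$ be $c(e)$ plus the number of new tokens of $e$ that occur in $\Gamma$. The width is at most $4Kt=\Oh(\lambda^{19}k)$, and if $M\subseteq\Gamma$ then the box contains $c+y_M$. The time per centre is $\Os(K^{\Oh(t)})=\Os(2^{\Oh(k\log\lambda/\lambda)})$.
\end{proof}

\begin{restate}{thm:single}
\CF{} can be solved deterministically in time $\Os(2^{\Oh(k)})$.
\end{restate}

\begin{proof}
Apply Lemma~\ref{lem:boxes} with $\lambda=2$. A box of width $N$ has at most $2^N$ elements, and we test all of them.
\end{proof}

\subsection{Reduction to \textsc{Directed TSP}}

We first remove the part of the instance that a box fixes.

\begin{lemma}\label{lem:small}
Let $[\ell,h]$ be a box of width $N$ with $N'$ free edges. In polynomial time we can either conclude that it contains no connected flow, or construct a loopless instance $H$ of \CF{} such that:
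\begin{itemize}[noitemsep,topsep=2pt]
\item $H$ has $\Oh(N'+1)$ vertices and edges, and its costs are at most $W$,
\item its total capacity and total demand are $\Oh(N+1)$, and some demand is positive,
\item its connected flows correspond bijectively to the connected flows in the box, with cost lowered by $\Dis(\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ consist of the vertices incident to free edges and, if $\ell\ne0$, one vertex of $G_\ell$. Put $\beta(v)=\ell^\Out(v)-\ell^\In(v)$. If the box contains a connected flow, then the following conditions hold, and we reject otherwise.
\begin{itemize}[noitemsep,topsep=2pt]
\item The function $\ell$ is valid outside $Y$, and $\sum_v|\beta(v)|\le2N$.
\item The numbers $\Dem(v)-\ell^\In(v)$ for $v\in D\cap Y$ are nonnegative and sum to at most $N$.
\item Every component of $G_\ell$ meets $Y$.
\end{itemize}

Start $H$ with the vertex set $Y$ and the free edges, which keep their costs and get capacities $h-\ell$. A \emph{forced path} of multiplicity $\mu$ from $v$ to $v'$ consists of a new vertex $z$ of demand $\mu$ and edges $(v,z),(z,v')$ of capacity $\mu$ and cost $0$.

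Consider a component of $G_\ell$, and let $Y_i$ be its intersection with $Y$. Join the vertices of $Y_i$ cyclically by forced paths of multiplicity $1$. As $\beta$ sums to zero on $Y_i$, we can greedily add at most $|Y_i|$ further forced paths within $Y_i$ that create net outflow $\beta(v)$ at each $v\in Y_i$. Their total multiplicity is $\frac12\sum_{v\in Y_i}|\beta(v)|$. Finally, give each $v\in D\cap Y$ the demand $\Dem(v)-\ell^\In(v)$ plus the total multiplicity of the forced paths entering $v$.

Let $y$ be a function on the free edges with $0\le y\le h-\ell$. By construction, $\ell+y$ is a flow if and only if $y$ together with the forced paths is a flow in $H$. The forced paths and $G_\ell$ touch the same vertices of $Y$ and induce the same partition on them, and each of their components meets $Y$. So one of these flows is connected if and only if the other is.

If $\ell\ne0$, a forced path supplies a positive demand. If $\ell=0$, all vertices of $G$ with positive demand lie in $Y$.
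\end{proof}

We regard an edge $e$ of $H$ as $\Ca(e)$ parallel \emph{units}, so that a solution is a set of units. We also fix a \emph{root} of $H$ with positive demand.

\begin{restate}{thm:tsp}
For every $\eps>0$, \CF{} can be solved deterministically in time $\Os(2^{\eps k})$ with an oracle for \DTSP{} on $\Oh_\eps(k)$ cities and costs at most $W$. Hence \CF{} has $\Os(2^{\eps k})$ time algorithms for all $\eps>0$ if and only if \DTSP{} has $\Os(2^{\eps n})$ time algorithms for all $\eps>0$.
\end{restate}

\begin{proof}
Apply Lemma~\ref{lem:boxes} with a sufficiently large constant $\lambda$, and Lemma~\ref{lem:small} to every box. It suffices to turn $H$ into an equivalent TSP instance with $\Oh(N+1)$ cities.

For each unit $e$, create cities $e^1,e^2,e^3$, with arcs in both directions between $e^2$ and each of $e^1,e^3$. The arc $e^1\to e^2$ costs $\Dis(e)$, and all other arcs will cost $0$. For each demand vertex $v$, create $\Dem(v)$ cities. Add the following \emph{forward arcs}:
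\begin{itemize}[noitemsep,topsep=2pt]
\item if $v$ is not a demand vertex, an arc $e^3\to\hat e^1$ for each unit $e$ entering $v$ and each unit $\hat e$ leaving $v$,
\item if $v$ is a demand vertex, an arc $e^3\to z$ for each unit $e$ entering $v$ and an arc $z\to\hat e^1$ for each unit $\hat e$ leaving $v$, where $z$ ranges over the cities of $v$.
\end{itemize}
Split one city of the root into $\mathsf s$, which keeps its outgoing arcs, and $\mathsf t$, which keeps its incoming arcs. Finally, add \emph{backward arcs} from $\mathsf t$ and from every city $e^1$ to $\mathsf s$ and to every city $\hat e^3$.

A Hamiltonian cycle traverses each triple consecutively, as $e^1e^2e^3$ or as $e^3e^2e^1$. If it enters a triple by a forward arc, it uses the first order and leaves by a forward arc. If it enters by a backward arc, it uses the second order and leaves by a backward arc. So from $\mathsf s$ to $\mathsf t$ the cycle uses no backward arc, and from $\mathsf t$ to $\mathsf s$ it visits only triples, at no cost. The first part therefore contains all cities of demand vertices. It describes a closed walk in $H$ of the same cost that repeats no unit and meets every demand exactly.

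Conversely, an Euler tour of a solution of $H$ gives a path from $\mathsf s$ to $\mathsf t$. We complete it to a Hamiltonian cycle of the same cost by traversing the unused triples backwards.

This proves the first statement and one direction of the second. For the other direction, \DTSP{} is the special case in which every vertex has demand $1$, and there $k\le n$.
\end{proof}

\subsection{Subexponential algorithm}\label{sec:subexp}

We use the following two results from recent preprints. The first is quoted in the form given by Kundu et al.~\cite[Assumption 4.5]{KPSXZ}.

\begin{theorem}[\cite{OpenAI,Claude}]\label{thm:count}
The satisfying assignments of a 3-CNF formula on $n$ variables can be counted deterministically in time $\Os(2^{\Oh(n(\log\log n)^2/\sqrt{\log n})})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{KKN}}]\label{thm:ham}
Hamiltonicity of an $n$-vertex digraph can be decided deterministically in time $2^{\Oh(n(\log\log n)^2/\sqrt{\log n})}$.
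\end{theorem}

\begin{restate}{thm:subexp}
Assume Theorems~\ref{thm:count} and~\ref{thm:ham}. For some $\Theta_k=2^{\Oh(k/(\log k)^{1/41})}$, \CF{} can be (a) solved with probability at least $2/3$ in time $\Os(\Theta_kW)$, (b) approximated within $1+\eta$ with probability at least $2/3$ in time $\Os(\Theta_k/\eta)$, and (c) tested for feasibility deterministically in time $\Os(\Theta_k)$.
\end{restate}

\begin{proof}
Apply Lemmas~\ref{lem:boxes} and~\ref{lem:small} with $\lambda=\lceil(\log k)^{1/40}\rceil$. Each instance $H$ has at most $N$ vertices and units, for some $N=\Theta(\lambda^{19}k)$. Both $k\log\lambda/\lambda$ and $N(\log\log N)^2/\sqrt{\log N}$ are
\[
\Oh\bigl(k(\log\log k)^2/(\log k)^{1/40}\bigr)=\Oh\bigl(k/(\log k)^{1/41}\bigr).
\]
So we can afford to apply either theorem to inputs of size $\Oh(N)$ for every $H$. Part (c) now follows from Theorem~\ref{thm:ham} and the construction in the previous proof.

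For (a) we use Cut\&Count~\cite{CutCount}, as Kowalik et al.~\cite{KLNSW} do for \textsc{MVTSP}. If $W\ge2^N$, we solve $H$ by brute force, so assume $W<2^N$. Take a Boolean input $x_e$ for each unit and a Boolean colour for each vertex. Build a circuit that accepts exactly when
\begin{itemize}[noitemsep,topsep=2pt]
\item the chosen units form a flow,
\item the two ends of every chosen unit have the same colour, and
\item the root and all unvisited vertices have colour $0$.
\end{itemize}
The number of ones among $d$ bits can be computed with $\Oh(d)$ gates, so the circuit has $\Oh(N)$ gates. A flow with $j$ components has $2^{j-1}$ accepted colourings. Hence, in characteristic $2$,
\[
\Psi(\xi,z):=\sum_{\text{accepted inputs}}\ \prod_e\bigl(\xi_ez^{\Dis(e)}\bigr)^{x_e}=\sum_{\text{solutions }A}z^{\Dis(A)}\prod_{e\in A}\xi_e .
\]
Let $L=\Oh(N)$ be minimal with $2^L>3N(N+1)+NW$, and choose the $\xi_e$ uniformly at random from $\mathrm{GF}(2^L)$. By the Schwartz--Zippel lemma, the lowest degree of $z$ in $\Psi$ is the optimum of $H$, except with probability at most $1/(3N+3)$. We recover $\Psi$ by fast interpolation from its values at $NW+1$ points $z$.

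Each value has the form $\sum\prod_ea_e^{x_e}$ with $a_e\in\mathrm{GF}(2^L)$. Lift each $a_e$ to a polynomial in $\Z[\theta]$ of degree less than $L$ with coefficients in $\{0,1\}$. The lifted sum has coefficients at most $2^NL^N$. So we can read it off from its value at a single power of two with $\Oh(N\log N)$ bits. This is a weighted count with integer weights of $N^{\Oh(1)}$ bits. Lemma~\ref{lem:weighted} in Appendix~\ref{app:count} and Theorem~\ref{thm:count} compute it within the required time.

To find a solution, consider the units in turn and delete each one whose deletion does not increase the computed optimum. With probability at least $2/3$, all of these at most $N+1$ computations are correct, and then the remaining units form an optimal solution of $H$. We verify the candidate from every box and return the cheapest.

For (b), guess the largest cost $\gamma$ of a unit in an optimal solution of $H$, and delete all more expensive units. If $\gamma>0$, round the costs down to multiples of $\eta\gamma/N$. After rescaling, the costs are integers of size at most $N/\eta$, and we apply (a). The rounding loses at most $\eta\gamma$, which is at most $\eta$ times the optimum.
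\end{proof}

\subsection{Kernel for \textsc{Connected Flow} with $\Oh(k^5)$ vertices}

For the kernel we may use only one centre and one box. We take the plain flow relaxation as the centre, and mark cheap exchanges as in the \textsc{MVTSP} kernel of~\cite{MNSS}.

\begin{restate}{thm:kernel}
The decision version of \CF{} has a kernel with $\Oh(k^5)$ vertices and edges, and of total size polynomial in $k$.
\end{restate}

\begin{proof}
Let $r$ be the extreme pseudoflow of excess zero. If there is none, the instance is infeasible. By Lemma~\ref{lem:almost} and (F1), the difference between $r$ and $f-\mathbf 1_F$ consists of at most $4k$ simple paths and no cycles. Each path uses at most four edges at any $x\in X$. Therefore
\[
\sum_{e\text{ incident to }x}|f(e)-r(e)|\le16k+|F|\le20k\qquad\text{for all }x\in X .
\]
Apply Lemma~\ref{lem:pieces} with $c=r$ and $q=20k^2$. Each $x\in X$ is the end of at most $21k$ tokens of $M_0$.

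The \emph{type} of a piece records which pairs of its tokens are links, and for each token its end, the direction of its edge, and whether it is new, deleted or neither. There are $\Oh(k^4)$ types. Pieces of the same type at the same $b\in B$ use the same edges and have the same cost. For each type $\tau$, sort the vertices $b$ that have a piece of type $\tau$ by this cost, and \emph{mark} the pair $(\tau,b)$ for the first $84k+1$ of them, or for all if there are fewer.

\begin{numclaim}
There is an independent set $M$ such that $r+y_M$ is an optimal solution, every piece of $M$ belongs to a marked pair, and each $x\in X$ is the end of at most $21k$ tokens of $M$.
\end{numclaim}
\begin{subproof}
Start with $M=M_0$. Suppose that $p\in M$ has type $\tau$, lies at $b$, and $(\tau,b)$ is unmarked. Then there are $84k+1$ marked pairs $(\tau,b')$, whose pieces cost no more than $p$. The tokens of $p$ have at most four ends, and at most $84k$ tokens of $M$ have one of these ends. So for some marked $(\tau,b')$, no token of $M$ lies on an edge between $b'$ and these ends.

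Replace $p$ by a piece of type $\tau$ at $b'$. This preserves independence, the signature, and the number of tokens at each $x$. It does not increase the cost, and it reduces the number of unmarked pieces. When none is left, Lemma~\ref{lem:pieces}(b) gives the claim.
\end{subproof}

The marked pairs involve $\Oh(k^5)$ edges. On these edges let $\ell=\max\{r-21k,0\}$ and $h=\min\{r+21k,\Ca\}$, and elsewhere let $\ell=h=r$. This box contains $r+y_M$. Lemma~\ref{lem:small} turns it into an instance with $\Oh(k^5)$ vertices and edges, whose total capacity and total demand are $\Oh(k^6)$. We lower the budget by $\Dis(\ell)$, and reject if it becomes negative.

It remains to shrink the costs, which we do as in~\cite{EKMR}. Given $a\in\Z^d$ and $R\in\N$, the algorithm of Frank and Tardos~\cite{FT} computes in polynomial time a vector $\bar a\in\Z^d$ with $\|\bar a\|_\infty\le2^{4d^3}R^{d(d+2)}$, such that $a\cdot z$ and $\bar a\cdot z$ have the same sign for all $z\in\Z^d$ with $\|z\|_1<R$. Apply it to the vector of costs and budget, with $R$ equal to the total capacity plus $2$. The resulting instance is equivalent and has size polynomial in $k$.
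\end{proof}

\section{Conclusion and Further Research}\label{sec:conc}

Parameterized by vertex cover, \CF{} has a single-exponential algorithm and a polynomial kernel, and it is equivalent to \DTSP{} with respect to subexponential time. Given the recent counting algorithms, it can be solved in time $\Os(2^{o(k)})$ whenever the costs are $2^{o(k)}$, for arbitrary demands and capacities. Three questions remain.

Can the factor $W$ in Theorem~\ref{thm:subexp} be removed? By Theorem~\ref{thm:tsp}, this is now a question about \DTSP{} alone.

How small can the base in Theorem~\ref{thm:single} be? Ours is very large, and for \textsc{MVTSP} with unrestricted costs it does not compete with the $\Os(4^n)$ bound of~\cite{KLNSW}.

Does \CF{} have a kernel with $\Oh(k^2)$ vertices, as undirected TSP does~\cite{BS}?

\appendix
\section{Weighted Counting}\label{app:count}

Weighted versions of Theorem~\ref{thm:count} are also the subject of~\cite{Bhatt}. We claim no novelty for the following reduction, and include it so that only the unweighted theorem is needed.

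\begin{lemma}\label{lem:weighted}
Let $C$ be a Boolean circuit of fan-in two with $\Oh(N)$ inputs and gates, and let each input $i$ have a weight $a_i\in\N$ of $N^{\Oh(1)}$ bits. Then $\sum_{x:C(x)=1}\prod_{i:x_i=1}a_i$ can be computed in polynomial time with an oracle that counts the satisfying assignments of 3-CNF formulas on $\Oh(N)$ variables.
\end{lemma}

\begin{proof}
The sum has $N^{\Oh(1)}$ bits. By the Chinese remainder theorem, it suffices to compute it modulo every prime $p$ up to some bound $N^{\Oh(1)}$. Fix $p$, and set $x_i=0$ whenever $p$ divides $a_i$. By exhaustive search, find a generator $\gamma$ of $\mathbb F_p^*$ and exponents $0\le n_i<p$ with $a_i\equiv\gamma^{n_i}$ for the other inputs. It now suffices to count, for each of the polynomially many possible values $s$, the accepted inputs with $\sum_in_ix_i=s$.

Write the $n_i$ in base $\lceil\sqrt N\rceil$, using $\Oh(1)$ digits each. For each digit position, partition the inputs by their digit and count the ones in every class. This takes $\Oh(N)$ gates in total. The number $\sum_in_ix_i$ is a fixed linear combination of these $\Oh(\sqrt N)$ counts, with coefficients of $\Oh(\log N)$ bits. So $\Oh(\sqrt N\log^2N)$ further gates compare it with $s$. Introducing one variable per gate gives a 3-CNF formula on $\Oh(N)$ variables whose satisfying assignments correspond bijectively to the inputs being counted.
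\end{proof}

\end{document}
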